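# Linear codes support t-designs for every t

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $t$ and every finite field, we prove that there are linear codes of all sufficiently large lengths whose minimum-weight words support a nontrivial simple $t$-design. This answers two questions of Tang and Ding, who asked for an infinite family of linear codes supporting 5-designs and for a single linear code supporting a nontrivial 6-design. Over large fields we also obtain, for every $t$, near-MDS codes in which every weight of the code and of its dual supports a $t$-design.

## 1. Introduction

A linear code of length $n$ *supports a $t$-design* at weight $k$ if the set of supports of its words of weight $k$ is a $t$-$(n,k,\lambda)$ design. Such a design is simple by definition. It is *nontrivial* if $t<k<n-t$ and it does not consist of all $k$-sets.

### Previous results

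The Assmus–Mattson theorem [1] gives 5-designs from the Golay codes and from other sporadic codes. Many infinite families of codes supporting 3-designs are known, including near-MDS families [2].

Tang and Ding [3] found the first infinite family with $t=4$. Their codes are near-MDS codes over $\mathbb F_q$ supporting $4$-$(q+1,6,(q-8)/2)$ designs, where $q=2^h$ and $h\ge5$ is odd. Yan and Zhou [4] found further 4-designs in the same codes, and Baek and Kim [5] recently found a second family with the same parameters. In these families the field grows with the length. Over a fixed field we know of no earlier infinite family with $t\ge4$.

Tang and Ding [3] posed two problems, which are also recorded as open in [6, 7].

1. Is there an infinite family of linear codes supporting nontrivial $t$-designs for some $t\ge5$?
2. Is there any linear code supporting a nontrivial 6-design?

Nontrivial simple designs exist for every $t$ [8, 9, 10]. However, those existence theorems give no control over the other words in the linear span of the blocks.

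### New results

**Theorem 1.** *Let $t\ge1$, let $p$ be a prime, and let $0<\varepsilon\le p^{-2}$. There is $n_0=n_0(t,p,\varepsilon)$ with the following property. For every $n\ge n_0$, every integer $k$ with $\varepsilon n\le k\le n/p^2$, and every power $q$ of $p$, there is a linear code $C\subseteq\mathbb F_q^n$ of minimum distance $k$ whose minimum-weight words support a nontrivial simple $t$-design.*

*Moreover, $C$ is spanned by the incidence vectors of the blocks, $\dim C\le\exp(O((\log\log n)^2))$, and every nonzero weight other than $k$ is at least $(1+\frac1{2p^3})k$.*

For example, for every $t$ and all large $m$, there is a binary code of length $2^m$ and minimum distance $2^{m-2}$ whose minimum-weight words form a $t$-design.

An $[n,K,n-K]$ code is *near-MDS* if its dual has minimum distance $K$.

**Theorem 2.** *Let $t,p,n,k$ be as in Theorem 1, and let $Q\ge2^n$ be a power of $p$. There is a near-MDS $[n,n-k,k]$ code over $\mathbb F_Q$ such that every nonzero weight of the code and of its dual supports a $t$-design. Both minimum-weight designs are nontrivial.*

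The proofs are existence proofs, and we do not optimize $n_0$. We do not claim that these codes satisfy the hypotheses of the Assmus–Mattson theorem.

### Method

We start from the idea behind the Assmus–Mattson theorem of Morales and Tanaka [11], which has its roots in Delsarte's work [12]: reweighting a code by a polynomial of degree $\mu$ in its weights costs only $\mu$ units of dual distance. They choose the polynomial by interpolation so as to isolate one weight class. This requires the set of weights to have small interpolation degree.

We instead choose a nonnegative polynomial that only matches $t$ moments. Its degree is bounded however many weights there are. The remaining variation in weight is absorbed by further coordinates, recursively. The proof of Theorem 1 has three steps.

- Section 2 uses this reweighting to build a weighted design whose blocks have indicator functions of piecewise low degree.
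- Section 3 turns it into a design with repeated blocks, parametrized by low-degree polynomials in few variables.
- Section 4 permutes each block in a way that depends on its parameter. This preserves the design property, makes the blocks distinct, and makes them the lightest words in their span.

Section 5 deduces Theorem 2.

### Conventions and standard facts

Fix $t,p,\varepsilon$. Implicit constants depend only on these, and $n$ is sufficiently large. Let $X$ be a set of $n$ points and put $m=\lceil\log_2n\rceil$. Write $(y)_i=y(y-1)\cdots(y-i+1)$.

A random $\kappa$-subset $B$ of a finite set is *$t$-uniform* if, whenever $|T|\le t$, the probability $\Pr[T\subseteq B]$ is the same as for a uniformly random $\kappa$-subset. A multiset of blocks is a $t$-design exactly when a uniformly chosen member is $t$-uniform.

A random set $Y$ is *$(d,\rho)$-independent* if $\Pr[T\subseteq Y]=\rho^{|T|}$ whenever $|T|\le d$. This is the analogue of having dual distance greater than $d$.

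We use four standard facts.

**(F1)** A nonzero polynomial function $\mathbb F_p^l\to\mathbb F_p$ of degree at most $s$ is nonzero on at least a fraction $p^{-\lceil s/(p-1)\rceil}$ of the points [13].

**(F2)** If $F\in\mathbb F_{p^l}[x]$ has degree $d$ prime to $p$, and $\psi$ is a nontrivial additive character, then $|\sum_x\psi(F(x))|\le(d-1)p^{l/2}$. This is Weil's bound [14, Theorem 5.38].

**(F3)** A sum of at most $n$ independent variables with values in $[0,p]$ falls $u$ or more below its mean with probability at most $\exp(-2u^2/(np^2))$. Likewise, consider a function of a uniformly random ordering of at most $n$ objects that changes by at most 2 under any transposition. It falls $u$ or more below its mean with probability at most $\exp(-u^2/(8n))$. These are the Hoeffding and Azuma inequalities [15].

**(F4)** A hypergeometric random variable is distributed as a sum of independent Bernoulli variables [16].

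## 2. A weighted design with blocks of low degree

**Lemma 3 (polynomial reweighting).** *There are constants $d,N_0\ge t$, with $p\nmid d$, for which the following holds. Let $V,Z$ be disjoint sets with $N_0\le|V|\le|Z|$. Let $\kappa$ be an integer with*
$$\rho_0:=\kappa/(|V|+|Z|)\in[\varepsilon/2,1/2].$$
*Let $Y\subseteq V$ be $(d,\rho)$-independent, where $|\rho-\rho_0|\le1/|V|$. For each possible value $y$ of $|Y|$, let $W_y$ be a $t$-uniform random $(\kappa-y)$-subset of $Z$.*

*Then there is a $t$-uniform random $\kappa$-subset of $V\cup Z$, each of whose values is the union of a value of $Y$ and a value of some $W_y$.*

*Proof.* Put $N=|V|$. Let $\beta$ be binomial with parameters $N,\rho$. Let $\eta$ be the number of points of $V$ in a uniformly random $\kappa$-subset of $V\cup Z$. We first find a real polynomial $P$, nonnegative on $\mathbb R$ and of bounded degree, such that
$$\mathbb E[P(\beta)g(\beta)]=\mathbb E[g(\eta)]\qquad\text{for all polynomials $g$ with }\deg g\le t.\tag{1}$$

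Let $\zeta$ be a standard Gaussian variable. For a nonnegative polynomial $P$, put
$$M(P)=\big(\mathbb E[P(\zeta)\zeta^i]\big)_{i=0}^t.$$
These vectors form a convex cone $\mathcal K\subseteq\mathbb R^{t+1}$. We claim that, for $v\in[1/2,1]$, the vector $\mu_v=(\mathbb E[(\sqrt v\,\zeta)^i])_{i=0}^t$ lies in the interior of $\mathcal K$.

If not, separation gives a nonzero polynomial $g$ of degree at most $t$ such that $\mathbb E[g(\sqrt v\,\zeta)]\le0$ and $\mathbb E[f(\zeta)^2g(\zeta)]\ge0$ for every polynomial $f$. The measure $(1+|g(x)|)e^{-x^2/2}dx$ has exponential moments, so polynomials are dense in its $L^2$ space. Letting $f$ approach the indicator of $\{g<0\}$ shows that $g\ge0$ everywhere. Then $\mathbb E[g(\sqrt v\,\zeta)]>0$, a contradiction.

By compactness, there are finitely many nonnegative polynomials $P_1,\dots,P_r$ such that every $\mu_v$, $v\in[1/2,1]$, lies in the interior of the convex hull of the $M(P_j)$.

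Put
$$\xi(y)=\frac{y-\rho N}{\sqrt{N\rho(1-\rho)}},\qquad v=\frac{|Z|}{N+|Z|-1}\in[1/2,1].$$
The variable $\eta$ has mean $\rho_0N$ and variance $vN\rho_0(1-\rho_0)$. Both $\beta$ and $\eta$ are sums of independent Bernoulli variables, by (F4), so each of their cumulants of fixed order is $O(N)$. Hence each fixed moment of $\xi(\beta)$ differs from that of $\zeta$ by $o(1)$ as $N\to\infty$, uniformly in the other parameters. The same holds for $\xi(\eta)$ and $\sqrt v\,\zeta$.

Therefore, for $N\ge N_0$, the vector $(\mathbb E[\xi(\eta)^i])_{i=0}^t$ is a convex combination of the vectors $(\mathbb E[P_j(\xi(\beta))\xi(\beta)^i])_{i=0}^t$. The same combination $P$ of the polynomials $P_j\circ\xi$ satisfies (1). Fix $d\ge t+\max_j\deg P_j$ prime to $p$.

A polynomial of degree at most $d$ in the indicators $1_{x\in Y}$ has the same expectation as it would if these indicators were fully independent. In particular, $\mathbb E[P(|Y|)]=\mathbb E[P(\beta)]=1$. So multiplying the law of $Y$ by $P(|Y|)$ gives a probability law. Draw $Y'$ from this law, then draw $W_{|Y'|}$, and let $B$ be their union.

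Let $T_1\subseteq V$ and $T_2\subseteq Z$ have sizes $t_1,t_2$, with $t_1+t_2\le t$. Then
$$
\begin{aligned}
\Pr[T_1\cup T_2\subseteq B]
&=\mathbb E\Big[P(|Y|)\,1_{T_1\subseteq Y}\,\frac{(\kappa-|Y|)_{t_2}}{(|Z|)_{t_2}}\Big]\\
&=\mathbb E\Big[P(\beta)\frac{(\beta)_{t_1}}{(N)_{t_1}}\frac{(\kappa-\beta)_{t_2}}{(|Z|)_{t_2}}\Big]
=\mathbb E\Big[\frac{(\eta)_{t_1}}{(N)_{t_1}}\frac{(\kappa-\eta)_{t_2}}{(|Z|)_{t_2}}\Big].
\end{aligned}
$$
The second equality uses the degree bound $d$, and the third uses (1). The last expression is the corresponding probability for a uniformly random $\kappa$-set. ∎

The *degree* of a subset of $\mathbb F_p^l$ is the degree of its indicator function as a polynomial over $\mathbb F_p$. The next lemma uses the standard construction of limited independence by polynomial evaluation [17].

**Lemma 4.** *Let $l$ be sufficiently large and let $\rho_0\in[\varepsilon/2,1/2]$. There is a $(d,\rho)$-independent set $Y\subseteq\mathbb F_p^l$, with $|\rho-\rho_0|\le p^{-l}$, every value of which has degree $O(\log l)$ and satisfies*
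$$\big|\,|Y|/p^l-\rho_0\big|\le l^{-2}.$$

*Proof.* Choose $h$ with $l^4\le p^h<pl^4$, and put $a=\lceil p^h\rho_0\rceil$. Choose digits $b_i\in\{0,\dots,p-1\}$ with
$$0\le a-p^h\rho_0-\sum_{i=1}^lb_ip^{-i}<p^{-l}.$$
For $1\le i\le l$, the form $I_i(w)=\sum_{j=1}^{i-1}w_{2j-1}w_{2j}$ takes the value 1 on a fraction $p^{-1}-p^{-i}$ of $\mathbb F_p^{2l}$.

Assign a set $S_u\subseteq\mathbb F_p^{2l}$ to each $u\in\mathbb F_p^h$ as follows.

- For each $i\le l$, assign $\{I_i=1\}$ to $b_i$ values of $u$, and $\{w_1=1\}$ to $p-b_i$ values. This uses $pl$ values in all.
- Assign the whole space to $a-l$ further values.
- Assign the empty set to the remaining values.

This is possible because $0\le a-l\le p^h-pl$ for large $l$. The set $S=\{(u,w):w\in S_u\}$ has degree at most $(p-1)(h+2)$. Its density is
$$\rho=p^{-h}\Big(a-\sum_ib_ip^{-i}\Big),$$
which is within $p^{-l}$ of $\rho_0$.

Identify $\mathbb F_p^l$ with $\mathbb F_{p^l}$, and fix a linear surjection $\pi:\mathbb F_p^l\to\mathbb F_p^h$. Let $F_0,F_1,F_2$ be independent uniformly random monic polynomials of degree $d$ over $\mathbb F_{p^l}$. Put
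$$Y=\{x:(\pi F_0(x),F_1(x),F_2(x))\in S\}.$$
The values of each $F_i$ at any $d$ distinct points are independent and uniform. Thus $Y$ is $(d,\rho)$-independent. Its degree is at most $d(p-1)(h+2)=O(\log l)$.

For every choice of $F_0$ and every $u$, (F2) shows that the proportion of $x$ with $\pi F_0(x)=u$ is within $dp^{-l/2}$ of $p^{-h}$. Hence $|Y|/p^l$ is within $dp^{h-l/2}$ of the interval
$$\big[(a-l)p^{-h},\ (a-l+pl)p^{-h}\big].$$
It therefore equals $\rho_0+O(l^{-3})$. ∎

We now partition $X$. Fix a constant $l_*$ such that Lemma 4 applies for $l\ge l_*$, and such that
$$p^{l_*}\ge N_0,\qquad 2p\sum_{l\ge l_*}l^{-2}\le\varepsilon/2.$$
Start with $Z_0=X$. While $|Z_{j-1}|\ge2p^{l_*}$, let $l_j$ be the largest integer with $2p^{l_j}\le|Z_{j-1}|$. Choose $V_j\subseteq Z_{j-1}$ of size $p^{l_j}$, identify it with $\mathbb F_p^{l_j}$, and put $Z_j=Z_{j-1}\setminus V_j$. This gives
$$X=V_1\sqcup\dots\sqcup V_\nu\sqcup Z_\nu.$$
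Each integer occurs fewer than $2p$ times among the $l_j$, so $\nu=O(m)$. Also $|V_j|\le|Z_j|$, $|Z_\nu|=O(1)$, and $|V_1|>n/(2p)$.

Choose an integer $s=O(\log m)$, with $s\ge p$, that bounds the degrees in Lemma 4 for all $l\le m$. Call a $k$-subset of $X$ *admissible* if its intersection with each $V_j$ is a nonempty proper subset of $V_j$ of degree at most $s$.

**Proposition 5.** *There is a $t$-uniform random $k$-subset of $X$ all of whose values are admissible.*

*Proof.* Put $\delta_j=\sum_{i\le j}l_i^{-2}$, so that $\delta_j\le\varepsilon/2$. We prove the following statement by downward induction on $j$.

> For each integer $\kappa$ with $\big|\kappa/|Z_j|-k/n\big|\le\delta_j$, there is a $t$-uniform random $\kappa$-subset of $Z_j$ that always meets each $V_i$, $i>j$, in a nonempty proper subset of degree at most $s$.

All densities in this statement lie in $[\varepsilon/2,1/2]$. For $j=\nu$, take a uniformly random $\kappa$-set.

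To pass from $j$ to $j-1$, put $\rho_0=\kappa/|Z_{j-1}|$ and take $Y\subseteq V_j$ from Lemma 4. It is always nonempty and proper, since $l_j^{-2}<\varepsilon/2$. Every possible size $y$ satisfies
$$\Big|\frac{\kappa-y}{|Z_j|}-\rho_0\Big|=\frac{\big|\rho_0|V_j|-y\big|}{|Z_j|}\le l_j^{-2}.$$
So the induction hypothesis supplies the sets $W_y$, and Lemma 3 completes the step. The case $j=0$ is the proposition. ∎

## 3. A short polynomial parametrization

For $\Omega\subseteq\mathbb F_p^L$, let $\mathcal P_j$ be the space of functions on $\Omega$ given by polynomials of degree at most $j$. A product of function spaces means the span of the pointwise products. Thus $\mathcal P_i\mathcal P_j=\mathcal P_{i+j}$.

From now on, write $V=V_1$ and fix a point $o\in V$.

**Proposition 6.** *There are $L=m^{O(1)}$, a set $\Omega=\Omega_0\times\mathbb F_p^{m^3}\subseteq\mathbb F_p^L$, and admissible sets $B^0(\omega)$, $\omega\in\Omega$, with the following properties. Here $a_x^0(\omega)=1_{x\in B^0(\omega)}\in\mathbb F_p$.*

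*(a) The set $B^0(\omega)$ depends only on the $\Omega_0$-component of $\omega$. It is $t$-uniform when $\omega$ is uniform in $\Omega$.*

*(b) The set $\Omega$ is the common zero set of polynomials of degree at most 2.*

*(c) Every $a_x^0$ lies in $\mathcal P_{s+1}$.*

*(d) If $\mathcal A_0=\operatorname{span}\{a_x^0-a_o^0:x\in V\}$, then $1\in\mathcal A_0\mathcal P_{2s}$.*

*Proof.* We use the orbit equations of Kramer and Mesner [18]. Let $H=\prod_j\mathrm{AGL}(l_j,p)$ act on $X$, fixing $Z_\nu$ pointwise. This group preserves admissibility, and $\log|H|=O(m^3)$.

The orbit of an ordered $t$-tuple is determined by its entries in $Z_\nu$, the parts $V_j$ containing its other entries, and the affine relations among entries in the same part. Hence $H$ has $R=O(m^t)$ orbits on $t$-sets.

Put $N(T,B)=|\{\varphi\in H:T\subseteq\varphi B\}|$. As a function of the $t$-set $T$, this is constant on orbits. Consider the $R$ equations
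$$\sum_{B\text{ admissible}}z_B\,N(T,B)=1,$$
one for each orbit. Rescaling the probabilities in Proposition 5 gives a nonnegative solution.

Choose a nonnegative solution with minimal support. The corresponding columns are linearly independent, so there are at most $R$ of them. By Cramer's rule, a positive multiple of this solution consists of integers at most $R!\,|H|^R=\exp(m^{O(1)})$.

Expand these integers in base $p$. We obtain admissible sets $B_1,\dots,B_I$, not necessarily distinct, and exponents $0\le r_i\le E$, where $I,E=m^{O(1)}$. Taking $\varphi B_i$ with multiplicity $p^{r_i}$, for all $i\le I$ and all $\varphi\in H$, gives a $t$-design with repeated blocks.

Let $\Omega_0$ consist of all tuples $(\chi,\varphi,\varphi',y)$ such that:

- $\chi\in\mathbb F_p^I$ is a standard basis vector, say the $i$th;
- $\varphi,\varphi'\in H$ are mutually inverse, each recorded by its matrices and translation vectors;
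- $y\in\mathbb F_p^E$ has $y_j=0$ for $j>r_i$.

Put $B^0(\omega)=\varphi B_i$. Then (a) holds.

The defining conditions are
$$\sum_i\chi_i=1,\qquad\chi_i\chi_j=0\ \ (i\ne j),\qquad\varphi\varphi'=\mathrm{id},\qquad\chi_iy_j=0\ \ (j>r_i).$$
This proves (b). The formula $a_x^0=\sum_i\chi_i1_{B_i}(\varphi'x)$ proves (c).

For (d), Lagrange interpolation gives functions $\lambda_x:V\to\mathbb F_p$ of degree at most $s$ such that
$$F(z)=\sum_{x\in V}\lambda_x(z)F(x)$$
for every function $F$ on $V$ of degree at most $s$. Indeed, choose point evaluations forming a basis of the dual of this function space, take the dual basis, and set the other $\lambda_x$ to zero. In particular, $\sum_x\lambda_x=1$.

Choose $u_i\in V\cap B_i$ and $v_i\in V\setminus B_i$. The points
$$u(\omega)=\sum_i\chi_i\,\varphi(u_i),\qquad v(\omega)=\sum_i\chi_i\,\varphi(v_i)$$
have coordinates of degree at most 2 in $\omega$. The first lies in $B^0(\omega)$ and the second does not. Apply the interpolation formula to $F(x)=a_x^0(\omega)$ at both points and subtract:
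$$1=\sum_{x\in V}\big(\lambda_x(u(\omega))-\lambda_x(v(\omega))\big)\big(a_x^0(\omega)-a_o^0(\omega)\big).$$
This proves (d). ∎

## 4. Making the blocks the lightest words

Put
$$\mathcal L=\mathcal P_{p-1},\qquad\mathcal A_j=\mathcal A_0\mathcal L^j,\qquad e=3s+1.$$
The spaces $\mathcal A_j$ increase with $j$. Proposition 6(d) gives
$$\mathcal P_{s+1}\subseteq\mathcal A_e.\tag{2}$$
For $j=O(\log m)$, counting monomials gives
$$\dim\mathcal A_j\le(L+1)^{s+1+j(p-1)}=\exp(O((\log m)^2))\le n^{1/4}.\tag{3}$$

The dual space $\mathcal A_j^*$ is spanned by the evaluations $\mathrm{ev}_\omega$, $\omega\in\Omega$. For $c\in\mathcal A_{j+1}^*$ and $P\in\mathcal L$, define $c_P\in\mathcal A_j^*$ by
$$c_P(g)=c(Pg).$$
The *rank* of $c$ is the rank of the linear map $P\mapsto c_P$. Every nonzero $c$ has rank at least 1.

### 4.1. Functionals of rank one

The next lemma is a finite-field analogue of the familiar fact that a moment matrix of rank one comes from a point mass.

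**Lemma 7.** *If $j\ge e$ and $c\in\mathcal A_{j+1}^*$ has rank 1, then $c$ is a scalar multiple of $\mathrm{ev}_\sigma$ for some $\sigma\in\Omega$.*

*Proof.* The set $K=\{P\in\mathcal L:c_P=0\}$ is a hyperplane in $\mathcal L$. The space $\mathcal A_{j+1}$ is spanned by products $bP_0\cdots P_j$ with $b\in\mathcal A_0$ and $P_i\in\mathcal L$. The functional $c$ kills such a product whenever some $P_i\in K$. Since $c\ne0$, for each $P\notin K$ there is therefore a $b\in\mathcal A_0$ with $c(bP^{j+1})\ne0$.

As functions, $P^p=P$. Hence $bP^{j+1}=bP^{j+2-p}\in\mathcal A_j$. Thus $c$ is nonzero on $\mathcal A_j$, which means that $1\notin K$. Taking $P=1$ now gives $b_0\in\mathcal A_0$ with $c(b_0)\ne0$.

For each coordinate function $\omega_i$, choose $\sigma_i\in\mathbb F_p$ with $\omega_i-\sigma_i\in K$. This defines $\sigma\in\mathbb F_p^L$. Expanding a polynomial $F$ about $\sigma$ gives
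$$c(bF)=F(\sigma)c(b)\qquad(b\in\mathcal A_0,\ \deg F\le j+1).\tag{4}$$

Apply (4) with $b=b_0$ to the equations in Proposition 6(b). They vanish as functions on $\Omega$, so they vanish at $\sigma$. Hence $\sigma\in\Omega$.

Applying (4) with $b=b_0$ to elements of $K$ shows that these also vanish at $\sigma$. So $P-P(\sigma)\in K$ for every $P\in\mathcal L$, and
$$c(bP_0\cdots P_j)=c(b)\,P_0(\sigma)\cdots P_j(\sigma).$$

Finally, $B^0(\sigma)\cap V$ is a nonempty proper subset of $V$. So some $b_1\in\mathcal A_0$ has $b_1(\sigma)=1$. Elements of $\mathcal A_0$ have degree at most $s+1\le j+1$, so (4) applies to $bb_1$ in both ways:
$$c(b)=c(bb_1)=b(\sigma)c(b_1).$$
Hence $c=c(b_1)\,\mathrm{ev}_\sigma$. ∎

### 4.2. Shuffles

We modify the family $B^0(\omega)$ in rounds. For the current family $B(\omega)$, write
$$a_x(\omega)=1_{x\in B(\omega)},\qquad g_x=a_x-a_o^0.$$
The reference function $a_o^0$ never changes.

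A *shuffle* of a set $U\subseteq X$ is defined as follows. Split $U$ into ordered $p$-tuples, with fewer than $p$ points left over. For each tuple $(x_i)_{i\in\mathbb F_p}$, choose an affine function $f:\mathbb F_p^L\to\mathbb F_p$ and set
$$a'_{x_i}(\omega)=a_{x_{i+f(\omega)}}(\omega).$$
Leave all other indicators unchanged. For each $\omega$ this permutes the points, so the new set $B'(\omega)$ still has size $k$. We have
$$g'_{x_i}=\sum_{r\in\mathbb F_p}\big(1-(f-r)^{p-1}\big)\,g_{x_{i+r}}.\tag{5}$$
Thus, if $g_x\in\mathcal A_j$ for all $x\in U$, then $g'_x\in\mathcal A_{j+1}$ for all $x\in U$.

In this situation, put $w_U(c)=(c(g_x))_{x\in U}$ for $c\in\mathcal A_j^*$, and $w'_U(c)=(c(g'_x))_{x\in U}$ for $c\in\mathcal A_{j+1}^*$. For a vector $w$, let $\|w\|$ be its Hamming distance from the nearest constant vector. Put
$$\theta=1+\frac1{2p^3}.$$

The next lemma is in the spirit of distance amplification by random regrouping of coordinates [19]. Here the amplification applies only to functionals of rank at least 2.

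**Lemma 8.** *Suppose that $g_x\in\mathcal A_j$ for all $x\in U$, and that $\dim\mathcal A_{j+1}\le n^{1/4}$. Let $n^{3/4}\le D\le|U|/p^2$, and suppose that $\|w_U(c)\|\ge D$ for every nonzero $c\in\mathcal A_j^*$.*

*The tuples can be chosen so that, if their affine functions are independent and uniform, the following hold with probability at least $1-1/n$.*

*(i) Every nonzero $c\in\mathcal A_{j+1}^*$ satisfies $\|w'_U(c)\|\ge D/2$.*

*(ii) Every $c\in\mathcal A_{j+1}^*$ of rank at least 2 satisfies $\|w'_U(c)\|\ge\theta D$.*

*Proof.* Put $\delta=D/|U|\le p^{-2}$ and $\alpha=1-(p-1)/p^2$. Then
$$(1-\delta)^{p-1}\ge\alpha\ge\tfrac34,\qquad(1+1/p)\,\alpha=1+p^{-3}.$$
For a tuple $\tau$, write $S_\tau=\sum_{x\in\tau}g_x\in\mathcal A_j$.

*Step 1: choosing the tuples.* Fix a nonzero $c\in\mathcal A_j^*$, and put $\beta=\|w_U(c)\|/|U|\ge\delta$. The most frequent entry of $w_U(c)$ has frequency $1-\beta$. Sample $p$ entries independently. We claim that their sum is nonzero with probability at least $p\delta\alpha$.

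Suppose first that $\beta\le1/p$. The sum is nonzero whenever exactly one sample differs from the most frequent entry. This event has probability $p\beta(1-\beta)^{p-1}$, which is increasing in $\beta$ on $[0,1/p]$. It is therefore at least $p\delta\alpha$.

Suppose next that $\beta>1/p$. The last sample avoids any prescribed value with probability at least $\beta$, and $\beta>p\delta$. This proves the claim.

Now order $U$ uniformly at random and cut it into consecutive tuples. Sampling without replacement changes the probability above by at most $p^2/|U|$. So the expected number of tuples with $c(S_\tau)\ne0$ is at least $\alpha D-O(1)$. A transposition changes this number by at most 2.

Apply (F3) with $u=n^{2/3}$, and take a union bound over at most $p^{n^{1/4}}$ functionals. We obtain a choice of tuples such that
$$|\{\tau:c(S_\tau)\ne0\}|\ge\alpha D-2n^{2/3}\qquad\text{for every nonzero }c\in\mathcal A_j^*.\tag{6}$$
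Fix these tuples.

*Step 2: counting active tuples.* Let $c\in\mathcal A_{j+1}^*$ be nonzero. Call $\tau$ *active* if $c_P(S_\tau)\ne0$ for some $P\in\mathcal L$. Let $A(c)$ be the number of active tuples. By (6),
$$A(c)\ge\alpha D-2n^{2/3}.$$

If $c$ has rank at least 2, choose a two-dimensional space of functionals $c_P$, and a nonzero representative of each of its $p+1$ lines. Each representative satisfies (6). For any given $\tau$, at least one representative vanishes on $S_\tau$. Double counting gives
$$A(c)\ge\frac{p+1}{p}\big(\alpha D-2n^{2/3}\big)\ge(1+p^{-3})D-3n^{2/3}.$$

*Step 3: choosing the affine functions.* Fix $c$, a scalar $\gamma\in\mathbb F_p$, an active tuple $\tau$, and $x\in\tau$. By (5), the quantity $c(g'_x)-\gamma$ is a polynomial of degree at most $p-1$ in the $L+1$ coefficients of $f$. Its homogeneous part of degree $p-1$ is
$$-c(f^{p-1}S_\tau).$$

The coefficients of this part are the numbers $-c(MS_\tau)$, where $M$ runs over the monomials in $\omega$ of degree at most $p-1$, multiplied by multinomial coefficients. Those multinomial coefficients divide $(p-1)!$, so they are nonzero modulo $p$. Since $\tau$ is active, the polynomial is nonzero. Its degree is less than $p$, so it is also nonzero as a function. By (F1),
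$$\Pr[c(g'_x)\ne\gamma]\ge1/p.$$

Each active tuple therefore contributes, in expectation, at least one coordinate different from $\gamma$. Different tuples contribute independently. Apply (F3) with $u=n^{2/3}$, and take a union bound over at most $p^{n^{1/4}+1}$ pairs $(c,\gamma)$. With probability at least $1-1/n$,
$$\|w'_U(c)\|\ge A(c)-n^{2/3}\qquad\text{for every nonzero }c.$$
Since $D\ge n^{3/4}$, Step 2 now gives (i) and (ii). ∎

### 4.3. Proof of Theorem 1

Define
$$D_0=\min(k,\,p^{-s}|V|),\qquad
D_{j+1}=\begin{cases}D_j/2&\text{if }j<e,\\ \min(k,\theta D_j)&\text{if }j\ge e.\end{cases}$$
Since $s,e=O(\log m)$, every $D_j$ is at least $n/m^{O(1)}\ge n^{3/4}$. Let $J$ be the least integer greater than $e$ with $D_{J-1}=k$. Then $J=O(\log m)$, so (3) applies for all $j\le J$. Also $D_j\le|V|/p^2$ for $j\le e$, and $D_j\le n/p^2$ for all $j$.

We perform $J$ shuffles. Draw in advance $n$ independent uniform affine functions for each round, and assign them in order to that round's tuples.

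Call the vector of coefficients of the last $m^3$ variables the *tail* of an affine function. The probability that some $tJ$ of our functions have linearly dependent tails is at most
$$(nJ)^{tJ}p^{tJ-m^3}=o(1).\tag{7}$$

**The first $e$ rounds shuffle $V$.** Initially, let $c\in\mathcal A_0^*$ be nonzero. Since $c$ is a combination of evaluations, the function $x\mapsto c(g_x)$ has degree at most $s$ on $V$. It vanishes at $o$. It is not identically zero, because the $g_x$ span $\mathcal A_0$. So it is nonconstant, and (F1) gives $\|w_V(c)\|\ge D_0$.

Apply Lemma 8(i) in each of the first $e$ rounds. If these applications succeed, then afterwards $\|w_V(c)\|\ge D_e$ for every nonzero $c\in\mathcal A_e^*$.

**The remaining rounds shuffle $X$.** For $x\notin V$, the function $g_x$ is still in $\mathcal P_{s+1}$. By (2), all $g_x$, $x\in X$, now lie in $\mathcal A_e$. Also $\|w_X(c)\|\ge\|w_V(c)\|$. Thus, at $j=e$,
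$$\|w_X(c)\|\ge D_j\qquad\text{for every nonzero }c\in\mathcal A_j^*.\tag{8}$$

Suppose (8) holds at some $j$ with $e\le j<J$, and apply Lemma 8 with $U=X$. Let $c\in\mathcal A_{j+1}^*$ be nonzero.

- If $c$ has rank at least 2, then $\|w'_X(c)\|\ge\theta D_j$.
- If $c$ has rank 1, then $c=\gamma\,\mathrm{ev}_\sigma$ with $\gamma\ne0$, by Lemma 7. So $w'_X(c)$ differs from $\gamma1_{B'(\sigma)}$ by a constant vector, and $\|w'_X(c)\|=k$.

Hence (8) holds at $j+1$.

The total failure probability, including (7), is at most $J/n+o(1)<1$. Fix an outcome in which all rounds succeed and any $tJ$ tails are linearly independent. Let $B(\omega)$ and $a_x$ denote the final sets and indicators.

**The code.** Let $C\subseteq\mathbb F_p^X$ be the span of the vectors $1_{B(\omega)}$. By (2), $a_o^0\in\mathcal A_J$, so every $a_x$ lies in $\mathcal A_J$. Therefore
$$C=\{(c(a_x))_{x\in X}:c\in\mathcal A_J^*\},$$
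and (3) gives the dimension bound.

The word belonging to $c$ differs from $w_X(c)$ by a constant vector, so its weight is at least $\|w_X(c)\|$. By the last round, every nonzero $c$ gives either a nonzero multiple of some $1_{B(\sigma)}$ or a word of weight at least $\theta k$. Thus $C$ has minimum distance $k$, and its minimum-weight supports are exactly the sets $B(\omega)$.

**The blocks are distinct.** By (2), the coordinate functions of $\omega$ lie in $\mathcal A_J$. So $\mathrm{ev}_\omega-\mathrm{ev}_{\omega'}$ is nonzero on $\mathcal A_J$ whenever $\omega\ne\omega'$. Hence
$$|B(\omega)\mathbin{\triangle}B(\omega')|\ge k.\tag{9}$$
In particular, the blocks are distinct, and not every $k$-set is a block.

**The blocks form a design.** Write $B(\omega)=\pi_\omega B^0(\omega)$, where $\pi_\omega$ is the composite permutation. Fix a $t$-set $T$.

We can compute $\pi_\omega^{-1}T$ by following its points backwards through the rounds. This reads the values $f(\omega)$ of at most $tJ$ of the affine functions. Which function is read next depends only on $T$ and the values already read.

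Let $\omega$ be uniform in $\Omega$, and condition on its $\Omega_0$-component. Since any $tJ$ tails are linearly independent, any $tJ$ of the functions take independent uniform values. So the law of $\pi_\omega^{-1}T$ does not depend on the $\Omega_0$-component. By Proposition 6(a), the $t$-set $\pi_\omega^{-1}T$ is therefore independent of $B^0(\omega)$, and
$$\Pr[T\subseteq B(\omega)]=\Pr[\pi_\omega^{-1}T\subseteq B^0(\omega)]=\frac{(k)_t}{(n)_t}.$$
Thus the blocks form a nontrivial simple $t$-design. This proves the theorem for $q=p$.

**Extension fields.** For general $q$, take the $\mathbb F_q$-span of $C$. Write a nonzero word as $\sum_i\beta_iv_i$, where $(\beta_i)$ is a basis of $\mathbb F_q$ over $\mathbb F_p$ and $v_i\in C$. Its support is the union of the supports of the $v_i$.

If the $v_i$ span a line, the word is a scalar multiple of a word of $C$. Otherwise their span contains a plane. The $p+1$ lines of that plane each have support of size at least $k$, and each coordinate belongs to at most $p$ of these supports. So the word has weight at least $(1+1/p)k\ge\theta k$. The minimum-weight supports and the weight gap are therefore unchanged. ∎

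## 5. Proof of Theorem 2

Take the code $C$ over $\mathbb F_p$ from Theorem 1. Let $\mathcal B$ be its set of blocks and let $G$ be an $r\times n$ generator matrix. Put
$$K=n-k,\qquad\mathcal H=\{X\setminus B:B\in\mathcal B\}.$$
Then $\mathcal H$ is also a $t$-design, and $r\le K$.

For a $K$-set $S$, the columns of $G$ indexed by $S$ have rank less than $r$ exactly when a nonzero word of $C$ vanishes on $S$. This happens exactly when $S\in\mathcal H$.

Append $K-r$ rows of independent indeterminates to $G$. The maximal minor on $S$ is then a nonzero polynomial exactly when $S\notin\mathcal H$. The product of the nonzero minors has degree less than $2^n$ in each indeterminate, so it is nonzero at some point over $\mathbb F_Q$. We obtain a $K\times n$ matrix over $\mathbb F_Q$ whose dependent $K$-sets of columns are exactly the members of $\mathcal H$. Let $C'$ be its row space.

By (9), a $(K-1)$-set lies in at most one member of $\mathcal H$, and a $(K+1)$-set contains at most one. Hence any $K-1$ columns are independent, and any $K+1$ columns have rank $K$. So $C'$ is an $[n,K,k]$ code whose minimum-weight supports form $\mathcal B$.

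The information sets of $C'^\perp$ are the complements of those of $C'$. The same description therefore applies to $C'^\perp$, with $(k,\mathcal B)$ in place of $(K,\mathcal H)$. Thus $C'$ is near-MDS, and both minimum-weight designs are nontrivial. By this symmetry, it suffices to treat the remaining weights of $C'$.

**Weight $k+1$.** For each $(K-1)$-set $S$, the words vanishing on $S$ form a line. A nonzero word on this line has a further zero exactly when $S$ lies in a member of $\mathcal H$. So the zero sets of size $K-1$ are the $(K-1)$-sets lying in no member of $\mathcal H$.

Each $(K-1)$-set lies in at most one member of $\mathcal H$. If $\mathcal H$ has index $\lambda'$, the number of these zero sets containing a given $t$-set is therefore
$$\binom{n-t}{K-1-t}-\lambda'(K-t).$$
This is constant. So the zero sets form a $t$-design, and so do their complements.

**Weights at least $k+2$.** Let $|S|\le K-2$. Any $K-1$ columns are independent, so no coordinate outside $S$ vanishes identically on the space of words vanishing on $S$. A vector space over $\mathbb F_Q$ is not a union of at most $n<Q$ proper subspaces. Hence some word has zero set exactly $S$. At each of these weights the supports form the complete design. ∎
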